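\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Global Persistence Exponent for Critical Dynamics to Order $1/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global persistence exponent $\theta$ of the $O(n)$ model, quenched from a disordered state to its critical point, is calculated to order $1/n$ for all dimensions $2<d<4$. The autocorrelation exponent $\lambda$ is obtained to the same order. Both are given by cutoff-independent integrals, which reproduce the known two-loop results near $d=4$. Near $d=2$ the $1/n$ coefficient of $\theta$ has a square-root singularity, and the Markov scaling law is violated in the direction opposite to that found in the $\epsilon$-expansion. The violation therefore changes sign between two and four dimensions.
\end{abstract}
\maketitle

A ferromagnet quenched to its critical point is described by two exponents that have no counterpart in equilibrium. The first, $\lambda$, governs the memory of the initial state \cite{JSS,Huse}. The second was introduced by Majumdar, Bray, Cornell and Sire (MBCS) \cite{MBCS}: a component of the global order parameter keeps its sign up to time $t$ with a probability that falls off as $t^{-\theta}$. If the global order parameter were a Markov process, $\theta$ would equal
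\begin{equation}
\mu=(\lambda-d+1-\eta/2)/z .
\label{mu}
\end{equation}
MBCS found $\theta=\mu$ in each limit that they solved, including $n=\infty$, where $\theta=(d-2)/4$. They argued that the equality should fail at second order in $\epsilon=4-d$, and also at order $1/n$. In this Letter we ask what $\theta$ is at order $1/n$. We answer the question for all $2<d<4$, and find behavior that the $\epsilon$-expansion gives no hint of.

The first of the two predictions was confirmed by Oerding, Cornell and Bray (OCB) \cite{OCB}. Using the perturbation theory of Majumdar and Sire \cite{MS}, they obtained
\begin{equation}
\theta=\mu\left[1+\frac{3(n+2)}{4(n+8)^2}\,\alpha\,\epsilon^2+O(\epsilon^3)\right],\qquad \alpha=0.27157\ldots
\label{ocb}
\end{equation}
The method has since been applied to diluted magnets and to magnetized initial states \cite{PS,Review}, but to our knowledge (\ref{ocb}) remains the best analytical result for the original problem. One obstacle at order $1/n$ is $\lambda$ itself. While $\eta$ and $z$ have long been known to this order \cite{Ma,HHM}, $\lambda$ has been calculated only at $n=\infty$, in the $\epsilon$-expansion \cite{JSS,Prud}, and in truncations of the functional renormalization group (see, e.g., \cite{Pagni}). The $1/n$ expansion has been developed for quenches into the ordered phase \cite{NB,KB}, where thermal noise is irrelevant. At criticality, the fluctuations of the spherical constraint have been treated at zero wavevector \cite{AS}. Here we need them at all wavevectors.

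Our results, with errors of order $1/n^2$, are
\begin{equation}
\theta z=\frac{d-2}{2}+\frac{2}{n}\,\big[M(d)+\Delta(d)\big],\qquad
\lambda=\frac{3d-4+\eta}{2}+\frac{2}{n}\,M(d),
\label{main}
\end{equation}
so that $\theta-\mu=\Delta(d)/n$. The functions $\Delta$ and $M$ are the convergent integrals (\ref{Delta}) and (\ref{M}) below. They sum the $1/n$ terms of all orders in $\epsilon$. Near two dimensions we find
\begin{equation}
M=c_0+O(d-2),\qquad \Delta=-c_1\sqrt{d-2}+O\big((d-2)^{3/2}\big),
\label{near2}
\end{equation}
with $1/9<c_0<0.143$ and $0.043<c_1<0.071$. Thus $\theta<\mu$ there, in contrast to (\ref{ocb}). As in the earlier work, the derivation is perturbative and takes dynamic scaling as given.

We start from the model A equation
\begin{equation}
\partial_t\phi_i=\nabla^2\phi_i-\sigma\phi_i+\xi_i,\qquad \sigma=r+\frac un\sum_j\phi_j^2 ,
\end{equation}
with $\langle\xi_i({\bf x},t)\xi_j({\bf x}',t')\rangle=2\delta_{ij}\delta^d({\bf x}-{\bf x}')\delta(t-t')$. For $n=\infty$, at the critical point, $\sigma$ reduces to a function $\sigma_\infty(t)\simeq-\epsilon/4t$ \cite{JSS,MBCS}. In general we write $\sigma=\sigma_\infty(t)+\rho(t)+\delta\sigma({\bf x},t)$, where $\langle\delta\sigma\rangle=0$ and $\rho=O(1/n)$. We remove $\sigma_\infty$ by setting $\psi=g^{1/2}\phi$, with $g=\exp(2\int^t\sigma_\infty)$. In the scaling regime
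\begin{equation}
g(t)=t^{b-1},\qquad b=d/2-1=1-\epsilon/2,\qquad 0<b<1 .
\end{equation}
The zeroth-order response and correlation functions of $\psi$ are then, for $t\ge s$,
\begin{equation}
R_k(t,s)=e^{-k^2(t-s)},\qquad G_k(t,s)=2\int_0^s dv\,v^{b-1}e^{-k^2(t+s-2v)} .
\label{RG}
\end{equation}
The initial condition only supplies corrections to scaling. We write $\int_k=\int d^dk/(2\pi)^d$, which is $K_d\int k^{d-1}dk$ for isotropic integrands, and define two bubbles,
\begin{equation}
\Pi_q(t,s)=\int_kR_{k+q}(t,s)\,G_k(t,s),\qquad B_q(t,s)=\int_kG_{k+q}(t,s)\,G_k(t,s).
\end{equation}
They are regarded as integral operators in time, $\Pi$ being retarded and $B$ symmetric.

To go to order $1/n$ we single out one component $\psi$. The fluctuation of $n^{-1}\sum_j\psi_j^2$, which equals $g\,\delta\sigma/u$, has three parts. The other components contribute a free Gaussian fluctuation of covariance $2B/n$, and a linear response $-2\Pi\,\delta\sigma$. The chosen component contributes $\delta(\psi^2)/n$. Solving for $\delta\sigma$ requires the inverse of $\Pi+g/2u$. The second term is smaller than the first by $t^{-\epsilon/2}$ and can be dropped. Hence $\delta\sigma=\hat\sigma+V\delta(\psi^2)/2n$, where $\hat\sigma$ is Gaussian with covariance $W/n$, and
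\begin{equation}
V_q=\Pi_q^{-1},\qquad W_q=\tfrac12\,V_qB_qV_q^{T}.
\label{VW}
\end{equation}
We insert this in the equation for $\psi$, and work to second order in $\hat\sigma$ and first order in $V/n$. The two-point functions are then those of the linear equation
\begin{equation}
\partial_t\psi_k=-[k^2+\rho(t)]\psi_k+\frac1n\int_0^tds\,\Sigma_k(t,s)\psi_k(s)+\zeta_k+g^{1/2}\xi_k .
\label{eff}
\end{equation}
Here $\zeta_k$ is an independent noise of covariance $D_k(t,s)/n$, and
\begin{equation}
\Sigma_k=\int_q\big[W_qR_{k+q}-V_qG_{k+q}\big],\qquad D_k=\int_qW_qG_{k+q},
\label{SD}
\end{equation}
all factors being taken at $(t,s)$. The other diagrams of order $1/n$ are tadpoles, and are contained in $\rho$.

The operator $V_q$ can be constructed explicitly. We do the Gaussian integral over $k$ in $\Pi_q$, and change variable from $v$ to $y=v(t-s)/[s(t-v)]$, to get
\begin{equation}
\Pi_q(t,s)=\frac{2}{(8\pi)^{d/2}\,t}\left(\frac{s}{t-s}\right)^{b}\int_0^1dy\,y^{b-1}\exp\left[-\frac{q^2(t-s)(t+s-ys)}{2t}\right].
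\label{Pi}
\end{equation}
For $q=0$ this is an Abel kernel, with inverse
\begin{equation}
(V_0f)(t)=\frac{b\,(8\pi)^{d/2}\sin\pi b}{2\pi}\;t^{-b}\,\frac{d}{dt}\int_0^tds\,(t-s)^{b-1}s\,f(s).
\end{equation}
The difference $\Pi_q-\Pi_0$ is $t^{-1}s^b(t-s)^{1-b}$ times a smooth function, so $V_0(\Pi_q-\Pi_0)$ is a Volterra operator with a bounded kernel. The series
\begin{equation}
V_q=\sum_{j\ge0}\big[-V_0(\Pi_q-\Pi_0)\big]^jV_0
\label{Vseries}
\end{equation}
therefore converges for every $q$ and $t$. Equations (\ref{RG})--(\ref{Vseries}) contain no parameter other than $d$.

We first calculate $\theta-\mu$, for which $\rho$ is not needed. Let $m(t)$ be the $k=0$ mode of $\psi$. It is Gaussian in the thermodynamic limit \cite{MBCS}, and at zeroth order $\langle m(t)m(s)\rangle=2s^b/b$ for $t\ge s$. Its normalized correlator depends only on $T=\ln(t/t_1)$, and we write it as $e^{-\mu T}[1+f(T)]$. The result of \cite{MS,OCB} is that, to first order in $f$,
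\begin{equation}
\theta-\mu=-\frac{2\mu^2}{\pi}\int_0^\infty\frac{e^{-\mu T}f(T)\,dT}{(1-e^{-2\mu T})^{3/2}}
=-\frac1\pi\int_0^1\frac{f'(T)\,dy}{\sqrt{y(1-y)}} .
\label{pert}
\end{equation}
The second form follows on setting $y=e^{-2\mu T}$ and integrating by parts. To the order required, $\mu=b/2$ here, and $y=(t_1/t)^b$.

A small initial bias in $\phi$ grows as $t^{(d-\lambda)/z}$ \cite{JSS}, so $\langle m\rangle\sim t^\gamma$ with $\gamma=(d-\lambda)/z-\epsilon/4$. From (\ref{eff}),
\begin{equation}
\frac{\gamma}{t}=-\rho(t)+\frac1n\int_0^tds\,\Sigma_0(t,s).
\label{gamma}
\end{equation}
Since $\langle m^2\rangle\sim g(t)\,t^{(2-\eta)/z}$, the definition (\ref{mu}) gives $f'(T)=t\,\partial_t\ln\langle m(t)m(t_1)\rangle-\gamma$. We multiply (\ref{eff}) by $m(t_1)$, average, and subtract (\ref{gamma}). The tadpole cancels, leaving
\begin{equation}
f'(T)=-\frac tn\int_0^{t_1}ds\left\{\Big[1-\Big(\frac{s}{t_1}\Big)^b\Big]\Sigma_0(t,s)-\frac{b}{2t_1^b}\,D_0(t,s)\right\}.
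\end{equation}
Now set $t=1$, substitute in (\ref{pert}), and exchange the integrals. The integral over $y$ runs from $s^b$ to 1, and is elementary in the variable $\arccos\sqrt y$. The result is $\theta-\mu=\Delta/n$, with
\begin{equation}
\Delta(d)=\frac1\pi\int_0^1ds\,\Big[(2\chi-\sin2\chi)\,\Sigma_0(1,s)-b\tan\chi\;D_0(1,s)\Big],\qquad\cos\chi=s^{b/2}.
\label{Delta}
\end{equation}

No cutoff is needed in (\ref{Delta}). For $s<1$ the $q$-integrals in (\ref{SD}) are damped by $e^{-q^2(1-s)}$. As $s\to1$ the kernels take their equilibrium forms, $\Sigma_0\sim(1-s)^{-2}$ and $D_0\sim(1-s)^{-1}$, while $\chi\sim(1-s)^{1/2}$, so the singularity is integrable. As $s\to0$ one has $V\sim s$, $W\sim s^{2b}$ and $G\sim s^b$, and the integrand vanishes.

Next we determine $\lambda$. The direct route would be to find $\rho(t)$ from its self-consistency equation, which is a further integral equation. This can be avoided by considering the moment
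\begin{equation}
Q(t)=\int_k k^{-2}\langle|\psi_k(t)|^2\rangle .
\end{equation}
For $2<d<4$ the integral converges at both ends. The scaling form $\langle|\phi_k|^2\rangle=k^{-2+\eta}F(k^zt)$ then fixes its time dependence in terms of equilibrium exponents:
\begin{equation}
\frac{d\ln Q}{d\ln t}=\frac{\epsilon-\eta}{z}-\frac\epsilon2 .
\label{Qscal}
\end{equation}
At zeroth order, (\ref{RG}) gives the constant
\begin{equation}
Q_0=K_d\,2^{-b}\,\Gamma(b)^2\,\Gamma(1-b).
\end{equation}
We can also compute $dQ/dt$ from (\ref{eff}), keeping a momentum cutoff for the moment:
\begin{equation}
\frac12\frac{dQ}{dt}=g\Big[\int_kk^{-2}-\langle\phi_i^2\rangle\Big]-\rho\,Q_0+\frac1n\int_0^tds\int_kk^{-2}\big[\Sigma_kG_k+D_kR_k\big](t,s).
\end{equation}
Because $\langle\phi_i^2\rangle=(\langle\sigma\rangle-r)/u$, the first term is a constant times $g(t)$, up to corrections of order $g\,t^{-1}\ln t$. These are negligible compared with $1/t$. Eliminating $\rho$ by means of (\ref{gamma}), we obtain
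\begin{equation}
\frac12\frac{d\ln Q}{d\ln t}=\gamma+\frac{t}{nQ_0}\int_qE_q(t)+{\rm const}\times t\,g(t),
\label{sum}
\end{equation}
where
\begin{align}
E_q(t)&=\int_0^tds\,\big[W_qX_q-V_qY_q\big](t,s),\label{E}\\
X_q&=\int_kk^{-2}\big[R_{k+q}G_k+G_{k+q}R_k\big]-Q_0R_q,\qquad
Y_q=\int_kk^{-2}G_{k+q}G_k-Q_0G_q .\nonumber
\end{align}
The singularity of $V_q(t,s)$ at $s=t$ is defined by (\ref{Vseries}). A term $t\,g(t)=t^{b}$ in (\ref{sum}) is the relevant perturbation $(r-r_c)\,t^{1/\nu z}$. All such terms therefore cancel at the critical point.

To identify them we need $E_q$ at large $q$, where all time differences are of order $q^{-2}$. The expansion is found in the standard way \cite{BS}. Each loop is expanded separately for momenta of order $q$ (`hard') and of order $t^{-1/2}$ (`soft'), and the integrals are continued analytically in $d$.

A soft response line gives only polynomials in its momentum, which integrate to zero. A soft correlator is Taylor expanded about equal times. Since $\partial_sG_k=-k^2G_k+2g(s)R_k$, each derivative is a power of $k^2$ times $G_k(t,t)$, plus a polynomial. The soft regions therefore produce only $Q_0$ and the moments
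\begin{equation}
\int_kk^{2j}G_k(t,t)\propto\int_0^tdv\,v^{b-1}(t-v)^{-1-b-j}\propto\frac{\Gamma(b)\Gamma(-b-j)}{\Gamma(-j)}=0,\qquad j=0,1,2,\ldots
\label{moments}
\end{equation}
The terms containing $Q_0$ are exactly those subtracted in $X_q$ and $Y_q$. The soft regions thus contribute nothing. In particular $E_q$ has no $q^{-d}$ tail, and (\ref{sum}) has no logarithmic divergence.

The hard region gives a series in $1/q^2t$. Through first order it describes equilibrium with the instantaneous mass $\sigma_\infty=-\epsilon/4t$, because the time derivative of the mass is of order $t^{-2}$. Let $C_k=1/(k^2+\sigma_\infty)$. The static self-energy at order $1/n$ is $(2/n)\int_qC_{k+q}/\int_pC_pC_{p+q}$ \cite{Ma}. By stationarity, the nonlocal terms of (\ref{eff}) contribute $-C_k$ times this to $\frac12\partial_t\langle|\phi_k|^2\rangle$. Hence
\begin{equation}
E_q\simeq-2g\,\frac{\int_kk^{-2}C_kC_{k+q}}{\int_kC_kC_{k+q}}
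\simeq-2g\,\frac{I_{21}-\sigma_\infty(I_{31}+I_{22})}{I_{11}-2\sigma_\infty I_{21}},
\end{equation}
where $I_{ij}=\int_kk^{-2i}|{\bf k}+{\bf q}|^{-2j}$. The usual one-loop formula gives $I_{21}/I_{11}=(3-d)/q^2$, $I_{31}/I_{21}=(4-d)/2q^2$ and $I_{22}/I_{21}=(6-d)/q^2$. Therefore
\begin{equation}
E_q(t)=\frac{2(d-3)\,g(t)}{q^2}\left[1+\frac{(d+4)\,\epsilon}{8q^2t}\right]+O(q^{-6}).
\label{tail}
\end{equation}
Only the leading term has a divergent integral. It is proportional to $g(t)$, and so merely shifts $r_c$. What remains is
\begin{equation}
M(d)=\frac{1}{Q_0}\int_q\left[E_q(1)-\frac{2(d-3)}{q^2}\right],
\label{M}
\end{equation}
which converges for $2<d<4$. In three dimensions no subtraction is needed.

Comparing (\ref{Qscal}) with (\ref{sum}) now gives
\begin{equation}
\frac{d-\lambda}{z}=\frac{\epsilon-\eta}{2z}-\frac Mn,\qquad\text{that is,}\qquad\mu=\frac{d-2}{2z}+\frac Mn .
\label{lam}
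\end{equation}
Together with (\ref{Delta}), this establishes (\ref{main}).

Both integrals can be tested near $d=4$. There $\Pi_q=(Q_0/2)\,\delta(t-s)+O(1)$, with $Q_0=(K_d/\epsilon)[1+\frac{\epsilon}{2}(\ln2+\gamma_E)+\ldots]$, where $\gamma_E$ is Euler's constant. So $V$ can be expanded in powers of $2/Q_0\simeq2\epsilon/K_4$. In four dimensions $G_k(1,s)=\int_{1-s}^{1+s}da\,e^{-k^2a}$, and
\begin{equation}
K_4^{-2}\int_k\int_qe^{-a_1k^2-a_2({\bf k}+{\bf q})^2-a_3q^2}=\tfrac14\,(a_1a_2+a_2a_3+a_3a_1)^{-2}.
\end{equation}
The `watermelon' graph with one response line is therefore
\begin{equation}
S(s)=K_4^{-2}\int_k\int_q\big[G_kG_{k+q}R_q\big](1,s)=\frac{1}{4(1-s)^2}\ln\frac{(3+s)^2}{3(1+s)(3-s)} .
\end{equation}
The graph with three correlators has $s$-derivative $3[S(s)+S(-s)]$. To leading order, (\ref{SD}) gives $\Sigma_0=6\epsilon^2S(s)$ and $D_0=6\epsilon^2\int_{-s}^sS$. We integrate the second term of (\ref{Delta}) by parts, using $\int_s^1\tan\chi\,ds'=\chi-\sin\chi\cos\chi$, and find $\Delta=3\alpha\epsilon^2/8$ with
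\begin{equation}
\alpha=\frac{16}{\pi}\int_0^{\pi/2}d\chi\,\sin2\chi\,(\chi-\sin\chi\cos\chi)\big[S(\cos^2\chi)-S(-\cos^2\chi)\big].
\end{equation}
At $\chi=0$, $\pi/8$, $\pi/4$, $3\pi/8$, $\pi/2$ the integrand is $0.09589$, $0.06847$, $0.01878$, $0.00057$, $0$. Even the trapezoidal rule on these points gives $\alpha\simeq0.2715$, in agreement with (\ref{ocb}).

For $M$ it is convenient to subtract $2(d-3)G_q(1,1)$ in (\ref{M}), instead of $2(d-3)/q^2$. This is allowed by (\ref{moments}). By (\ref{tail}), the new integrand has the tail $(d-3)(d+2)\epsilon/4q^4$. At fixed $q$ it equals $(2\epsilon/K_4)e_q+O(\epsilon^2)$, where
\begin{equation}
e_q=K_4G_q+\int_k\left\{\frac{(G_q-G_{k+q})G_k}{k^2}-\int_0^1ds\,\big[R_kG_{k+q}G_q+G_kR_{k+q}G_q+G_kG_{k+q}R_q\big](1,s)\right\}.
\label{eq}
\end{equation}
Outside the $s$-integral, $G_k$ stands for $G_k(1,1)=(1-e^{-2k^2})/k^2$. Integrating the tail in $d$ dimensions, and the remainder in four, gives
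\begin{equation}
M=\frac{\frac14K_d(d-3)(d+2)+2\epsilon K_4L+O(\epsilon^2)}{Q_0},\qquad
L=\lim_{\Lambda\to\infty}\Big[K_4^{-2}\int_{q<\Lambda}e_q-\tfrac34\ln\Lambda\Big].
\end{equation}
The equilibrium part of $e_q$ is $K_4/q^2-K_4/q^2=0$. In the rest, the first term of (\ref{eq}) contributes $-1/4$ to $L$. The second contributes $-1/16$, together with a counterterm that puts the same cutoff on all three lines of the last term. The last term then gives $-3\int S(1-c)\,dc$. Its $1/c^2$ pole is integrated as a finite part, and its $1/c$ pole is cut off by a factor $1-e^{-2\Lambda^2c}$. Thus
\begin{equation}
L=-\frac5{16}+\frac34\ln\frac43+\frac38(\ln2+\gamma_E)-3\int_0^1dc\left[S(1-c)-\frac{\ln(4/3)}{4c^2}+\frac1{8c}\right].
\end{equation}
The integral equals $\frac14\ln2-\frac18$, and so
\begin{equation}
M=\frac32\,\epsilon-\left(\frac{13}{8}+\frac32\ln\frac32\right)\epsilon^2+O(\epsilon^3).
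\end{equation}
With $\eta=\epsilon^2/2n$, equation (\ref{lam}) now reproduces the $1/n$ term of the two-loop result \cite{JSS}
\begin{equation}
\frac{d-\lambda}{z}=\frac{(n+2)\,\epsilon}{4(n+8)}\left\{1+\frac{6\epsilon}{(n+8)^2}\Big[n+3+(n+8)\ln\frac32\Big]\right\}.
\end{equation}

Finally we turn to $d\to2$, i.e.\ $b\to0$, which is out of reach of the $\epsilon$-expansion. The integrals in (\ref{RG}) and (\ref{Pi}) are now dominated by their lower limits. With relative errors of order $b$,
\begin{equation}
G_k=\frac2b\,e^{-k^2(t+s)},\qquad\Pi_q=\frac2b\,\frac{P(q^2t,q^2s)}{8\pi t},\qquad
B_q=\frac4{b^2}\,\frac{e^{-q^2(t+s)/2}}{8\pi(t+s)},
\end{equation}
where $P(t,s)=\exp[-(t^2-s^2)/2t]$ for $t>s$. It follows that $V=O(b)$, $\Sigma_0=O(1)$, and $W_q(t,s)=4\pi q^2w(q^2t,q^2s)$, with
\begin{equation}
w=P^{-1}\beta\,(P^{-1})^T,\qquad\beta(t,s)=\frac{ts}{t+s}\,e^{-(t+s)/2}.
\end{equation}
The noise $D_0$ is of order $1/b$, and it dominates both exponents. Taking $q^2$ as a new time variable in (\ref{SD}), we find for a function $h$
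\begin{equation}
\frac b2\int_0^1ds\,D_0(1,s)\,h\big(\ln(1/s)\big)\;\to\;J[h]\equiv\frac12\int_0^\infty\!\!\int_0^\infty dt\,ds\;w(t,s)\,e^{-t-s}\,h\big(|\ln(t/s)|\big).
\end{equation}

In (\ref{E}) we use $Q_0\simeq K_d/b^2$ and $\int_kk^{-2}F_k\simeq(K_d/2b)F_0$. The subtractions proportional to $Q_0$ cancel the leading poles of the terms containing $G_k/k^2$, because $G_0(t,s)-G_0(t,t)=O(1)$. Hence $X_q/Q_0=(b/2)G_q+O(b)$ and $Y_q/Q_0=O(1)$, which gives $M=J[1]+O(b)$. The large-$q$ tail (\ref{tail}) contributes only at order $b^2$. In (\ref{Delta}) we have $\chi\simeq[b\ln(1/s)]^{1/2}$, so the term in $\Sigma_0$ is of order $b^{3/2}$, while the term in $D_0$ is $-(2\sqrt b/\pi)\,J[\sqrt T]$. We obtain (\ref{near2}), with
\begin{equation}
c_0=J[1],\qquad c_1=(\sqrt2/\pi)\,J[\sqrt T].
\end{equation}

It remains to find the sign of $c_1$. Although $w$ is a covariance, this alone does not settle the matter. Direct differentiation, however, gives $(\partial_t+\frac12)P=1-N$, where $N(t,s)=(s^2/2t^2)P(t,s)$ is a positive kernel. Therefore
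\begin{equation}
w=\sum_{i,j\ge0}N^i\,w_0\,(N^T)^j,\qquad w_0=\Big(\partial_t+\frac12\Big)\Big(\partial_s+\frac12\Big)\beta=\frac{2ts}{(t+s)^3}\,e^{-(t+s)/2}.
\label{wseries}
\end{equation}
Every term is positive, and so $c_0$ and $c_1$ are positive.

The same series gives two-sided bounds. With $\ell=t+s$ and $p=t/\ell$, the zeroth term of $J$ has weight $p(1-p)e^{-3\ell/2}dp\,d\ell$. Its total mass is $1/9$, the mean of $\ell$ is $2/3$, and the mean of $\sqrt T$ is
\begin{equation}
\frac34\int_0^\infty\frac{\sqrt T\,dT}{\cosh^4(T/2)}=\sqrt\pi\,\Big[(1-\sqrt2)\,\zeta(\tfrac12)+(4\sqrt2-1)\,\zeta(-\tfrac32)\Big]\simeq0.8618 .
\end{equation}
This term alone gives $c_0>1/9$ and $c_1>0.043$. Each factor of $N$ moves one of the two times by a step $s\to se^v$, $v>0$. Including the change in $e^{-t-s}$, the step has weight
\begin{equation}
\frac s2\,\exp\big[-v-s(\sinh v+e^v-1)\big]\,dv\le\frac s2\,e^{-(1+2s)v}\,dv .
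\end{equation}
Its total weight is at most $s/(2+4s)<1/4$, so (\ref{wseries}) converges. All sequences of steps starting from $s$ have combined weight at most $U(s)=1+2s/(3+6s)<4/3$. Since $U$ and $U^2$ are concave, $U(t)U(s)\le U(\ell/2)^2$, and the average of this over $\ell$ is at most $U(1/3)^2=(17/15)^2$. Hence $c_0\le(17/15)^2/9<0.143$.

For $c_1$ we use the fact that a step increases $\sqrt T$ by at most $\sqrt v$. The weight of one step, with a factor $\sqrt v$ inserted, is at most $(s/2)\,\Gamma(3/2)\,(1+2s)^{-3/2}<0.0853$. The steps that follow it multiply this by less than $4/3$, giving $0.114$ for each of the two times. Thus $J[\sqrt T]<(17/15)^2(0.862+2\times0.114)/9$, and $c_1<0.071$.

The kernel $P$ is the one that arises in the $1/n$ expansion for zero-temperature phase ordering \cite{NB,KB}. This agrees with the view that a quench at the lower critical dimension behaves like coarsening \cite{Cug}, and the constant $c_0$ properly belongs to that problem. [The closed form of \cite{NB} would give $c_0=16/81$. This is what results from replacing $P^{-1}$ by its large-time form $\partial_t+1$; that calculation was reconsidered in \cite{KB}.] The connection also suggests a reason for the negative sign of $\Delta$. In coarsening the global order parameter is non-Markovian \cite{CS,HP} and varies smoothly, so it changes sign less readily than a Markov process with the same $\mu$. Since $D_0/n$ must be small compared with the bare noise, (\ref{near2}) applies for $n(d-2)\gg1$.

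We have now shown that $\Delta$ is positive just below four dimensions, and negative just above two. The integral (\ref{Delta}) is continuous in $d$, so it vanishes at one or more intermediate dimensions. At such a dimension the scaling law $\theta=\mu$ holds to order $1/n$ through a cancellation within (\ref{Delta}). Agreement with the scaling law is therefore not, by itself, evidence of Markovian dynamics.

In summary, we have calculated the global persistence exponent to order $1/n$ for all $2<d<4$, along with the autocorrelation exponent, which enters the calculation. The results contain the $1/n$ terms of the known $\epsilon$-expansions. They show that the non-Markovian correction is singular at the lower critical dimension, and that it does not have a fixed sign. We have not evaluated (\ref{Delta}) and (\ref{M}) numerically at intermediate dimensions. Their values at $d=3$, and the position of the zero of $\Delta$, remain to be obtained by quadrature.

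\begin{thebibliography}{99}
\bibitem{JSS} H. K. Janssen, B. Schaub, and B. Schmittmann, Z. Phys. B {\bf 73}, 539 (1989).
\bibitem{Huse} D. A. Huse, Phys. Rev. B {\bf 40}, 304 (1989).
\bibitem{MBCS} S. N. Majumdar, A. J. Bray, S. J. Cornell, and C. Sire, Phys. Rev. Lett. {\bf 77}, 3704 (1996).
\bibitem{OCB} K. Oerding, S. J. Cornell, and A. J. Bray, Phys. Rev. E {\bf 56}, R25 (1997). The first form of (\ref{pert}) is Eq.~(16) of cond-mat/9702203.
\bibitem{MS} S. N. Majumdar and C. Sire, Phys. Rev. Lett. {\bf 77}, 1420 (1996).
\bibitem{PS} R. Paul and G. Schehr, Europhys. Lett. {\bf 72}, 719 (2005); R. Paul, A. Gambassi, and G. Schehr, Europhys. Lett. {\bf 78}, 10007 (2007).
\bibitem{Review} A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys. {\bf 62}, 225 (2013).
\bibitem{Ma} S.-K. Ma, Phys. Rev. A {\bf 7}, 2172 (1973).
\bibitem{HHM} B. I. Halperin, P. C. Hohenberg, and S.-K. Ma, Phys. Rev. Lett. {\bf 29}, 1548 (1972).
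\bibitem{Prud} V. V. Prudnikov, P. V. Prudnikov, I. A. Kalashnikov, and S. S. Tsirkin, JETP {\bf 106}, 1095 (2008).
\bibitem{Pagni} V. Pagni, F. Ihssen, and N. Defenu, arXiv:2601.03355.
\bibitem{NB} T. J. Newman and A. J. Bray, J. Phys. A {\bf 23}, 4491 (1990).
\bibitem{KB} J. G. Kissner and A. J. Bray, J. Phys. A {\bf 26}, 1571 (1993).
\bibitem{AS} A. Annibale and P. Sollich, J. Phys. A {\bf 39}, 2853 (2006).
\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{Cug} L. F. Cugliandolo, J. Phys. A {\bf 44}, 483001 (2011), Sec.~5.4, and references therein.
\bibitem{CS} S. Cueille and C. Sire, J. Phys. A {\bf 30}, L791 (1997).
\bibitem{HP} M. Henkel and M. Pleimling, J. Stat. Mech. P12012 (2009).
\end{thebibliography}
\end{document}
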